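\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\al}{\alpha}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\avg}{\frac1{|Q|}\int_Q}
\allowdisplaybreaks

\begin{document}

\title[Optimal bump conditions]{Optimal bump conditions for bilinear fractional integral operators and their commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Orlicz bump conditions imply that the bilinear fractional integral $\BI_\al$, or its iterated commutator with $BMO$ functions, maps $L^{p_1}(v_1)\times L^{p_2}(v_2)$ into $L^q(u)$ when $\frac1q<\frac1{p_1}+\frac1{p_2}$. Our condition on the three Young functions is sufficient and, apart from degenerate cases, necessary. We also improve the known conditions in the diagonal case and in the one vector weight case. Finally, we find the exact range of exponents in which $\BI_\al$ and its single scale averages satisfy the same weighted estimates.
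\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operators
$$\BI_\al(f,g)(x)=\int_{\R^n}\frac{f(x-y)g(x+y)}{|y|^{n-\al}}\,dy,\qquad 0<\al<n,$$
whose unweighted theory is due to Grafakos \cite{G} and to Kenig and Stein \cite{KS}. Commuting $\BI_\al$ with $b_1,\dots,b_m$ in the first entry and with $b_{m+1},\dots,b_N$ in the second gives
\begin{multline*}
\BI^{\vec b}_\al(f,g)(x)=\int_{\R^n}\prod_{\nu\le m}\bigl(b_\nu(x)-b_\nu(x-y)\bigr)\\
\times\prod_{\nu>m}\bigl(b_\nu(x)-b_\nu(x+y)\bigr)\frac{f(x-y)g(x+y)}{|y|^{n-\al}}\,dy.
\end{multline*}
We allow $N=0$, which is $\BI_\al$ itself. Throughout, $b_\nu\in BMO$, $1<p_1,p_2<\infty$, $\frac1p=\frac1{p_1}+\frac1{p_2}$ and $p\le q<\infty$. The problem is to decide when
\begin{equation}\label{map}
\BI_\al^{\vec b}:L^{p_1}(v_1)\times L^{p_2}(v_2)\longrightarrow L^q(u).
\end{equation}

For power weights and $N=0$, characterizations were given by Komori-Furuya \cite{KF} and by Ghosh and Singh \cite{GS}. For general weights the known results follow the linear theory of P\'erez \cite{P1} and assume a bump condition
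\begin{equation}\label{bump}
\sup_Q|Q|^{\frac\al n+\frac1q-\frac1p}\bigl\|v_1^{-\frac1{p_1}}\bigr\|_{\Phi_1,Q}\bigl\|v_2^{-\frac1{p_2}}\bigr\|_{\Phi_2,Q}\bigl\|u^{\frac1q}\bigr\|_{\Phi_3,Q}<\infty
\end{equation}
with suitable Young functions $\Phi_j$. Moen \cite{M} treated $p\le q\le1$. Hoang and Moen \cite{HM} treated $1<p\le q$, proved commutator estimates in both ranges, and left the case $p\le1\le q$ open. The strongest results we know of are those of Hoang \cite{H}. Using the convolution structure of $\BI_\al$, he covered the missing case, obtained a larger family of admissible triples $(\Phi_1,\Phi_2,\Phi_3)$ in every range, and also treated commutators.

For $p<q$ we find all the admissible triples, under a mild nondegeneracy assumption. The answer differs from the earlier sufficient conditions in three ways. The bumps may be moved from one weight to another. Their total size is governed by a maximum of three exponents rather than by a sum, so that no logarithmic bump is needed for $\BI_\al$ when $p\le1$ and $q\ge\max(p_1,p_2)$. Lastly, a commutator of order $N$ costs $N$ logarithms in total, compared with $2N$ in \cite{HM}.

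Several ideas in the proof come from elsewhere. The estimate on one cube adapts O'Neil's proof of Young's inequality in Orlicz spaces \cite{O2}. The summation over cubes uses $p<q$ in the manner of Christ and Kiselev \cite{CK}. It is a bilinear counterpart of the fact, due to Gabidzashvili and Kokilashvili (see \cite{SW}), that tail conditions govern the linear fractional integral when $p<q$. Our summability conditions are relatives of the $B_p$ condition of P\'erez \cite{P2} and of the $B_{p,q}$ condition of Cruz-Uribe and Moen \cite{CM}. The gain over \cite{HM,H} comes from keeping the three points $x-y$, $x$, $x+y$ separated at each scale, so that at most one of them can be close to a given point.

\section{Main Results}

A weight is a measurable function that is positive and finite almost everywhere. We write
$$W_1=v_1^{-1/p_1},\qquad W_2=v_2^{-1/p_2},\qquad W_3=u^{1/q},$$
and denote the supremum in \eqref{bump} by $[\vec W]_{\vec\Phi}$. Put
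$$(\theta_1,\theta_2,\theta_3)=\Bigl(\frac1{p_1},\frac1{p_2},1-\frac1q\Bigr),\qquad \Theta=\theta_1+\theta_2+\theta_3,\qquad \tau=\frac\al n+\frac1q-\frac1p.$$
If $q>1$ let $J=\{1,2,3\}$ and $p_3=q'$. If $q\le1$ let $J=\{1,2\}$. Let $\D=\{1,2,4,8,\dots\}$ and $\ell^\rho=\ell^\rho(\D)$. In this notation the two weight theorems of \cite{H} read as follows.

\begin{theorem}[\cite{H}]\label{known}
Let $N=0$ and $\tau\ge0$. Suppose that $\Phi_j^{-1}(t)=t^{1-\theta_j-\delta_j}w_j(t)$, where $0\le\delta_j\le1-\theta_j$, $\delta_1+\delta_2+\delta_3=1$, and $t^{\theta_j}/w_j(t)$ is the inverse of a Young function for $j\in J$. If $w_1\in\ell^{p_1q/p}$, $w_2\in\ell^{p_2q/p}$ and $w_3\in\ell^{q'}$ (with $w_3=1$ when $q\le1$), then \eqref{bump} implies \eqref{map}.
\end{theorem}

Here we have used that the $B_{r,\rho}$ condition $\int^\infty\Psi(t)^{\rho/r}t^{-\rho-1}dt<\infty$ is equivalent to $t^{1/r}/\Psi^{-1}(t)\in\ell^\rho$. Theorem 2.2 of \cite{HM} corresponds to $\delta_3=0$, with the stronger requirements $w_1\in\ell^{p_1}$ and $w_2\in\ell^{p_2}$.

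For $\vec t=(t_1,t_2,t_3)\in\D^3$ let $t_*=\min_jt_j$, and define
\begin{align*}
\kappa(\vec t\,)&=t_*\,\frac{\Phi_1^{-1}(t_1)}{t_1^{1/p_1'}}\,\frac{\Phi_2^{-1}(t_2)}{t_2^{1/p_2'}}\,\frac{\Phi_3^{-1}(t_3)}{t_3^{1/q}}\,\log(et_1t_3)^m\log(et_2t_3)^{N-m},\\
\omega_j(t)&=\sup\{\kappa(\vec t\,):\ t_j=t\}.
\end{align*}
The relevant exponents are given by $1/\rho_j=(\theta_j+1-\Theta)_+$, that is,
$$\frac1{\rho_1}=\Bigl(\frac1q-\frac1{p_2}\Bigr)_+,\qquad \frac1{\rho_2}=\Bigl(\frac1q-\frac1{p_1}\Bigr)_+,\qquad \frac1{\rho_3}=\Bigl(1-\frac1p\Bigr)_+.$$
We call $\vec\Phi$ \emph{nondegenerate} if there are $d_1,d_2,d_3\ge0$ such that
\begin{equation}\label{nondeg}
0\le\tau<d_1+d_2+d_3,\qquad \Phi_j^{-1}(\lambda t)\gtrsim\lambda^{d_j}\Phi_j^{-1}(t)\quad(\lambda,t\ge1).
\end{equation}

\begin{theorem}\label{main}
{\rm(a)} Let $p<q$. If
\begin{equation}\label{cond}
\omega_j\in\ell^{\rho_j}\qquad\text{for }j=1,2,3,
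\end{equation}
then for all weights and all $\vec b\in BMO^N$,
\begin{equation}\label{est}
\|\BI^{\vec b}_\al(f,g)\|_{L^q(u)}\lesssim[\vec W]_{\vec\Phi}\Bigl(\prod_{\nu=1}^N\|b_\nu\|_{BMO}\Bigr)\|f\|_{L^{p_1}(v_1)}\|g\|_{L^{p_2}(v_2)}.
\end{equation}

{\rm(b)} Let $p\le q$ and let $\vec\Phi$ be nondegenerate. If \eqref{cond} fails, then there are weights, locally bounded above and below, and $\vec b\in BMO^N$ for which \eqref{bump} holds and \eqref{map} fails.
\end{theorem}

Under the hypotheses of Theorem \ref{known} we have $\kappa(\vec t\,)\le\prod_jw_j(t_j)$, and so $\omega_j\lesssim w_j$. When $p<q$ we have $\rho_j>p_jq/p$ for $j=1,2$, and $\rho_3>q'$ if $q>1$. Thus part (a) contains Theorem \ref{known} for $p<q$.

To see the size of the improvement, consider the logarithmic bumps
\begin{equation}\label{logb}
\Phi_j^{-1}(t)\approx t^{1/s_j}\log(e+t)^{-\gamma_j}\quad(t\ge1),\qquad 0\le\tau<\frac1{s_1}+\frac1{s_2}+\frac1{s_3}.
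\end{equation}
For finite $s_j$ this means $\Phi_j(t)\approx t^{s_j}\log(e+t)^{s_j\gamma_j}$ for large $t$. The restriction on $\tau$ is nondegeneracy. It is mild, since no weights satisfy \eqref{bump} when $\tau<0$ or $\tau>\sum1/s_j$. Put
$$\delta_j=1-\theta_j-\frac1{s_j},\quad \delta=\sum_j\delta_j,\quad\gamma=\sum_j\gamma_j,\quad (N_1,N_2,N_3)=(m,N-m,N),$$
and write $x\succ y$ if $x>y$ or $x=y=0$.

\begin{cor}\label{logcor}
Let $p<q$ and assume \eqref{logb}. Then \eqref{bump} implies \eqref{map} for all weights and all $\vec b\in BMO^N$ if and only if
\begin{enumerate}
\item[(i)] $\delta_1,\delta_2,\delta_3\ge0$ and $\delta\ge1$;
\item[(ii)] $\gamma_j-N_j\succ1/\rho_j$ for each $j$ with $\delta_j=0$;
\item[(iii)] $\gamma-N\succ\max_j1/\rho_j$ if $\delta=1$.
\end{enumerate}
\end{cor}

By comparison, Theorem \ref{known} requires $\gamma_1,\gamma_2>0$ and $\gamma>\max(1,1/q)$ when $\delta=1$. On the diagonal we keep that total, but not the way it is distributed.

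\begin{theorem}\label{diag}
Let $p=q$. If $\kappa(\vec t\,)\le\prod_{j\in J}w_j(t_j)$ with $w_j\in\ell^{p_j}$, then \eqref{est} holds. For the bumps \eqref{logb} this applies if {\rm(i)} and {\rm(ii)} hold and, in case $\delta=1$, $\gamma-N>\max(1,1/q)$.
\end{theorem}

This contains Theorem \ref{known} for $p=q$. By Theorem \ref{main}(b), the result for logarithmic bumps is necessary and sufficient when $\delta\ne1$. When $\delta=1$, we show in Section \ref{ex} that the threshold for $\gamma$ in \eqref{est} cannot be lowered if $q\ge1$ and $\al$ is an integer. We have not determined the exact condition for $p=q$ and $\delta=1$ in general.

Theorem \ref{main} characterizes the valid bump conditions, not the weights that satisfy \eqref{map}. The next result concerns the weights themselves. Let
$$\mathsf A_r(f,g)(x)=r^{\al-n}\int_{|y|\le r}f(x-y)g(x+y)\,dy,$$
and let $\|\cdot\|$ be the operator norm from $L^{p_1}(v_1)\times L^{p_2}(v_2)$ to $L^q(u)$.

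\begin{theorem}\label{single}
Suppose that
\begin{equation}\label{range}
p\le1\quad\text{and}\quad q\ge\max(p_1,p_2).
\end{equation}
Then $\|\BI_\al\|\approx\sup_{r>0}\|\mathsf A_r\|$ for arbitrary weights, with constants independent of the weights. If $\tau\ge0$ and \eqref{range} fails, there are weights with $\sup_r\|\mathsf A_r\|<\infty=\|\BI_\al\|$.
\end{theorem}

Finally we give a condition that involves no Young functions. Let $\sigma_1=v_1^{1-p_1'}$, $\sigma_2=v_2^{1-p_2'}$ and $\sigma_3=u$, so that $W_j=\sigma_j^{1-\theta_j}$. We ask that, for all cubes $Q$ and all measurable $E\subset Q$,
\begin{equation}\label{set}
\sigma_1(E)^{\frac1{p_1'}}\sigma_2(E)^{\frac1{p_2'}}u(E)^{\frac1q}\le C\,|Q|^{1-\frac\al n}\,|E|\Bigl(\frac{|E|}{|Q|}\Bigr)^{\varepsilon}.
\end{equation}

\begin{theorem}\label{sets}
{\rm(a)} If $p<q$, \eqref{set} holds for some $\varepsilon>0$, and $\sigma_1,\sigma_2,u\in A_\infty$, then \eqref{map} holds. The $A_\infty$ assumption is automatic in the one vector weight case, that is, when $\tau=0$ and $u^{1/q}=v_1^{1/p_1}v_2^{1/p_2}$.

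{\rm(b)} In the range \eqref{range}, condition \eqref{set} with $\varepsilon=0$ implies \eqref{map} for $N=0$ and arbitrary weights.
\end{theorem}

In Section \ref{ex} we show that part (a) strictly extends the one vector weight ``union condition'' of \cite{H}. After the preliminaries, we prove the results in the order stated.

\section{Preliminaries}

A Young function $\Phi$ is continuous, convex and strictly increasing on $[0,\infty)$ with $\Phi(0)=0$. As usual,
$$\|f\|_{\Phi,Q}=\inf\Bigl\{\lambda>0:\avg\Phi(|f|/\lambda)\le1\Bigr\}.$$
We also admit the norm of $L^\infty(Q)$, for which $\Phi^{-1}\equiv1$. In all cases $\Phi^{-1}(t)\le\Phi^{-1}(2t)\le2\Phi^{-1}(t)$, and
\begin{equation}\label{char}
\|\chi_E\|_{\Phi,Q}\le1/\Phi^{-1}(|Q|/|E|).
\end{equation}

We use three standard facts.
\begin{itemize}
\item There are $2^n$ dyadic grids such that every cube $P$ lies in a cube $Q$ from one of them with $\ell(Q)\le6\ell(P)$; see \cite{L}.
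\item If $\|b\|_{BMO}\le1$, then $\avg\exp(c_n|b-b_Q|)\le C_n$, where $b_Q$ is the average of $b$ on $Q$ (the John--Nirenberg inequality).
\item If $0<|E|<\infty$ and $M$ is the maximal operator over cubes, then $\|\log M\chi_E\|_{BMO}\le C_n$; see \cite{CR}.
\end{itemize}
A \emph{chain} is a finite family of cubes from a dyadic grid $\mathscr D$ that is totally ordered by inclusion.

Let $1<r<\infty$. A bounded function $w:\D\to(0,\infty)$ is \emph{$r$-regular} if $w(2t)\le2^{1/(2r)}w(t)$. Every positive $w\in\ell^\rho$, $1\le\rho\le\infty$, has an $r$-regular majorant in $\ell^\rho$, namely $\sup_{t'\ge t}(t/t')^{1/(2r)}w(t')$. If $w$ is $r$-regular, then $\psi(t)=t^{1/r}/w(t)$ satisfies $\psi(2t)\ge2^{1/(2r)}\psi(t)$. For $f\ge0$ we define
$$\langle f\rangle_{r,w,Q}=\inf\Bigl\{\lambda>0:\ \sum_{t\in\D}t\,\bigl|\{x\in Q:f(x)>\lambda\psi(t)\}\bigr|\le|Q|\Bigr\}.$$
This is a discrete Orlicz average. Parts (c) and (d) below are versions of the maximal theorems in \cite{CM} and \cite{P2}.

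\begin{lemma}\label{gauge}
Let $w$ be $r$-regular and $0\le f\in L^r$.
\begin{enumerate}
\item[(a)] If $\lambda>\langle f\rangle_{r,w,Q}$, there is $a:Q\to\D$ with $\int_Qa\le2|Q|$ such that, for a.e.\ $x\in Q$, $f(x)\le\lambda t^{1/r}/w(t)$ for all $t\ge a(x)$.
\item[(b)] $|Q|^{1/r}\langle f\rangle_{r,1,Q}\approx\|f\chi_Q\|_r$.
\item[(c)] If $r\le\rho\le\infty$ and $\mathcal C$ is a chain, then
$$\bigl\|\bigl(|Q|^{1/r}\langle f\rangle_{r,w,Q}\bigr)_{Q\in\mathcal C}\bigr\|_{\ell^\rho(\mathcal C)}\lesssim\|w\|_{\ell^\rho}\|f\|_r.$$
\item[(d)] If $\eta_Q\ge0$ and $\sum_{Q\in\mathscr D,\,Q\subset R}\eta_Q\le|R|$ for all $R\in\mathscr D$, then
$$\sum_{Q\in\mathscr D}\eta_Q\langle f\rangle_{r,w,Q}^r\lesssim\|w\|_{\ell^r}^r\|f\|_r^r.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $a(x)$ be the least $t\in\D$ with $f(x)\le\lambda\psi(t)$. Then $a=1+\sum_tt\chi_{\{f>\lambda\psi(t)\}}$, and we integrate over $Q$. One inequality in (b) follows from (a). The other follows from $\sum_tt\chi_{\{f>\lambda t^{1/r}\}}\le2(f/\lambda)^r$.

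Now let $D(\lambda)=\lambda^r|\{f>\lambda\}|$ and $F_l=\sum_tt\,|\{f>2^l\psi(t)\}|$ for $l\in\mathbb Z$. Then
$$2^{lr}F_l=\sum_{t\in\D}D(2^l\psi(t))\,w(t)^r.$$
If $\lambda_{k+1}\ge2^{1/(2r)}\lambda_k$ for all $k$, then $\sum_kD(\lambda_k)=\int\sum_{\lambda_k<f(x)}\lambda_k^r\,dx\lesssim\|f\|_r^r$. Hence all row sums and all column sums of the matrix $D(2^l\psi(t))$ are $\lesssim\|f\|_r^r$. Schur's test gives
\begin{equation}\label{schur}
\bigl\|(2^{lr}F_l)_l\bigr\|_{\ell^{\rho/r}(\mathbb Z)}\lesssim\|w\|_{\ell^\rho}^r\|f\|_r^r,\qquad r\le\rho\le\infty.
\end{equation}
By definition, disjoint cubes with $\langle f\rangle_{r,w,Q}>2^l$ have total measure at most $F_l$. In particular all the averages are finite.

Sort the cubes into classes according to $2^l<\langle f\rangle_{r,w,Q}\le2^{l+1}$. In (c), the cubes of class $l$ have distinct dyadic side lengths and volumes at most $F_l$. They therefore contribute $\lesssim2^lF_l^{1/r}$ to the $\ell^\rho$ norm, and \eqref{schur} applies. In (d) we may sum over finitely many cubes. Passing to the maximal cubes of class $l$ shows that the sum of $\eta_Q$ over this class is at most $F_l$. Now use \eqref{schur} with $\rho=r$.
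\end{proof}

\begin{lemma}\label{chain}
Let $\mu$ be a finite measure, $\vartheta>1$, and $S_Q\ge0$ for $Q\in\mathscr D$. Suppose that $\sum_{Q\in\mathcal C}S_Q\le\mu(R)^\vartheta$ for every chain $\mathcal C$ with largest cube $R$. Then $\sum_{Q\in\mathscr D}S_Q\lesssim\mu(\R^n)^\vartheta$.
\end{lemma}

\begin{proof}
Assume $\mu(\R^n)=1$, and fix a finite family of cubes. Those with $\mu(Q)=0$ have $S_Q=0$. For $k\ge0$ let $\mathcal F_k$ consist of those with $2^{-k-1}<\mu(Q)\le2^{-k}$. The family $\mathcal F_k$ has at most $2^{k+1}$ maximal cubes. Two members of $\mathcal F_k$ inside the same maximal cube cannot be disjoint, since their measures add up to more than $2^{-k}$. So $\mathcal F_k$ is a union of at most $2^{k+1}$ chains, and the whole sum is at most $\sum_{k\ge0}2^{k+1}2^{-k\vartheta}$.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{suff}

We may assume $\|b_\nu\|_{BMO}=1$. Write $x_1=x-y$, $x_2=x+y$, $x_3=x$, and
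$$K(x,y)=|y|^{\al-n}\prod_{j=1}^3W_j(x_j)\prod_{\nu\le m}|b_\nu(x_3)-b_\nu(x_1)|\prod_{\nu>m}|b_\nu(x_3)-b_\nu(x_2)|.$$
It suffices to bound $T(f_1,f_2)(x)=\int K(x,y)f_1(x_1)f_2(x_2)\,dy$ from $L^{p_1}\times L^{p_2}$ to $L^q$. From now on $0\le f_j\in L^{p_j}$ for $j\in J$. For a cube $Q$ let
$$\Delta_Q=\{(x,y):\ x_1,x_2,x_3\in Q,\ |y|\ge\ell(Q)/18\},$$
and let $T_Q$ be the operator with kernel $K\chi_{\Delta_Q}$. Put $q_0=\min(1,q)$ and
$$\Lambda_Q(\vec f\,)=\int T_Q(f_1,f_2)f_3\quad\text{if }q>1,\qquad\Lambda_Q(\vec f\,)=\|T_Q(f_1,f_2)\|_q\quad\text{if }q\le1.$$
By considering the cube with center $x$ and side $3|y|$, we see that each $(x,y)$ with $y\ne0$ lies in $\Delta_Q$ for some $Q$ from one of the $2^n$ grids. So, by duality if $q>1$ and by subadditivity of $\|\cdot\|_q^q$ if $q\le1$, it suffices to bound
\begin{equation}\label{goal}
\sum_{Q\in\mathscr D}\Lambda_Q(\vec f\,)^{q_0}\qquad\text{when }\|f_j\|_{p_j}=1\text{ for }j\in J.
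\end{equation}

We say that $K$ is \emph{controlled on $Q$} by $\kappa':\D^3\to(0,\infty)$ if there are measurable $a_1,a_2,a_3:Q\to\D$ with $\int_Qa_j\lesssim|Q|$ such that
\begin{equation}\label{control}
K(x,y)\lesssim|Q|^{\Theta-2}\,\frac{\kappa'(\vec t\,)}{t_*}\prod_{j=1}^3t_j^{1-\theta_j}
\end{equation}
for a.e.\ $(x,y)\in\Delta_Q$ and all $\vec t\in\D^3$ with $t_j\ge a_j(x_j)$. The implicit constants must not depend on $Q$.

\begin{lemma}\label{bumpcontrol}
Let $c_Q=|Q|^\tau\prod_j\|W_j\|_{\Phi_j,Q}$ be finite. Then $K$ is controlled on $Q$ by $c_Q\kappa$.
\end{lemma}

\begin{proof}
Let $a_j(x)$ be the least element of $\D$ that is at least
$$\Phi_j\bigl(W_j(x)/\|W_j\|_{\Phi_j,Q}\bigr)+\sum_\nu\exp\bigl(c_n|b_\nu(x)-(b_\nu)_Q|\bigr).$$
The first term is omitted for the $L^\infty$ norm. Then $\int_Qa_j\lesssim|Q|$. If $t_j\ge a_j(x_j)$ for all $j$, then
\begin{equation}\label{bmo}
|b_\nu(x_3)-b_\nu(x_j)|\lesssim\log(et_jt_3)
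\end{equation}
and $W_j(x_j)\le\|W_j\|_{\Phi_j,Q}\Phi_j^{-1}(t_j)$. Also $|y|^{\al-n}\lesssim|Q|^{\tau+\Theta-2}$ on $\Delta_Q$. Multiplying these bounds gives \eqref{control}.
\end{proof}

\begin{lemma}\label{cube}
Suppose $K$ is controlled on $Q$ by $c\prod_{j\in J}w_j(t_j)$, where $w_j$ is $p_j$-regular. Then
$$\Lambda_Q(\vec f\,)\lesssim c\prod_{j\in J}|Q|^{1/p_j}\langle f_j\rangle_{p_j,w_j,Q}.$$
\end{lemma}

\begin{proof}
For $j\in J$ fix $\lambda_j>\langle f_j\rangle_{p_j,w_j,Q}$, and replace $a_j$ by its maximum with the function from Lemma \ref{gauge}(a). Then $f_j\le\lambda_ja_j^{\theta_j}/w_j(a_j)$ on $Q$. If $q\le1$, put $f_3=a_3^{\theta_3}$ on $Q$ and $\lambda_3=1$. Use \eqref{control} with $t_j=a_j(x_j)$. Since $t_1t_2t_3/t_*\le t_1t_2+t_1t_3+t_2t_3$, we get
$$K(x,y)\prod_{j=1}^3f_j(x_j)\lesssim c\,\lambda_1\lambda_2\lambda_3|Q|^{\Theta-2}\sum_{j<l}a_j(x_j)a_l(x_l)\qquad\text{a.e.\ on }\Delta_Q.$$
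Each map $(x,y)\mapsto(x_j,x_l)$ is linear and invertible, so each term of the sum has integral $\lesssim|Q|^2$ over $\Delta_Q$. Thus
$$\int_Q T_Q(f_1,f_2)f_3\lesssim c\,\lambda_1\lambda_2\lambda_3|Q|^\Theta.$$
This proves the lemma for $q>1$. For $q\le1$ we combine it with H\"older's inequality in the form
$$\|T_Q(f_1,f_2)\|_q\le\Bigl(\int_Q T_Q(f_1,f_2)a_3^{\theta_3}\Bigr)\Bigl(\int_Qa_3\Bigr)^{-\theta_3},$$
where the last factor is $\lesssim|Q|^{-\theta_3}$.
\end{proof}

\begin{prop}\label{sum}
Let $p<q$, and let $w_i\in\ell^{\rho_i}$ be $p_i$-regular for $i\in J$. Suppose that
\begin{equation}\label{local}
\Lambda_Q(\vec f\,)\le B\,|Q|^{1/p_i}\langle f_i\rangle_{p_i,w_i,Q}\prod_{j\in J\setminus\{i\}}\|f_j\chi_Q\|_{p_j}
\end{equation}
for all $Q$, all $\vec f$ and all $i\in J$. Then $\|T\|_{L^{p_1}\times L^{p_2}\to L^q}\lesssim B$.
\end{prop}

\begin{proof}
We bound \eqref{goal}. Let $d\mu=\sum_{j\in J}f_j^{p_j}dx$. Let $\mathcal C$ be a chain with largest cube $R$, and let $z$ be a point of its smallest cube. The sets
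$$Q^\circ=\{x\in Q:\ |x-z|\ge\ell(Q)/36\},\qquad Q\in\mathcal C,$$
have bounded overlap, because $|x-z|\approx\ell(Q)$ on $Q^\circ$.

If $(x,y)\in\Delta_Q$, the points $x_1,x_2,x_3$ are at mutual distance at least $\ell(Q)/18$. So at most one of them lies outside $Q^\circ$. In particular there is $i\in J$ with $x_j\in Q^\circ$ for all $j\in J\setminus\{i\}$. Applying \eqref{local} with $f_j\chi_{Q^\circ}$ in place of $f_j$ for $j\ne i$, we obtain
$$\Lambda_Q(\vec f\,)^{q_0}\le B^{q_0}\sum_{i\in J}\Bigl(|Q|^{1/p_i}\langle f_i\chi_R\rangle_{p_i,w_i,Q}\prod_{j\in J\setminus\{i\}}\|f_j\chi_{Q^\circ}\|_{p_j}\Bigr)^{q_0}.$$
By the definition of $\rho_i$,
$$\rho_i\ge p_i\qquad\text{and}\qquad\frac1{\rho_i}+\sum_{j\in J\setminus\{i\}}\frac1{p_j}\ge\frac1{q_0}.$$
H\"older's inequality for sums, Lemma \ref{gauge}(c) and the bounded overlap now give
$$\sum_{Q\in\mathcal C}\Lambda_Q(\vec f\,)^{q_0}\lesssim B^{q_0}\prod_{j\in J}\|f_j\chi_R\|_{p_j}^{q_0}\le B^{q_0}\mu(R)^\vartheta,\qquad\vartheta=\sum_{j\in J}\frac{q_0}{p_j}.$$
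Here $\vartheta=1+\frac1p-\frac1q$ if $q>1$, and $\vartheta=q/p$ if $q\le1$. In both cases $\vartheta>1$, and Lemma \ref{chain} finishes the proof.
\end{proof}

Now assume \eqref{cond}, and let $w_i\in\ell^{\rho_i}$ be a $p_i$-regular majorant of $\omega_i$ for $i\in J$. By Lemma \ref{bumpcontrol}, for each $i\in J$ the kernel $K$ is controlled on every cube by $[\vec W]_{\vec\Phi}\,w_i(t_i)$. Lemma \ref{cube}, with the remaining factors equal to $1$, and Lemma \ref{gauge}(b) give \eqref{local} with $B\approx[\vec W]_{\vec\Phi}$. Proposition \ref{sum} then gives \eqref{est}. \qed

\section{Proof of Theorem \ref{main}(b)}\label{nec}

Fix $i$ with $\omega_i\notin\ell^{\rho_i}$. Doubling one variable changes $\kappa$ by a bounded factor, so $\omega_i$ is either finite everywhere or infinite everywhere. In either case we can choose $\vec t_k=(t_{1,k},t_{2,k},t_{3,k})\in\D^3$, $k\ge0$, with $t_{i,k}=2^k$, such that the sequence $\kappa_k=\kappa(\vec t_k)$ has infinite $\ell^{\rho_i}$ norm. Choose a residue class $I$ modulo $3n$ of nonnegative integers on which this norm is still infinite.

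Let $r_k=2^{k/n}$, so that consecutive $r_k$ with $k\in I$ have ratio $8$. In this section distances are measured in the norm $|\cdot|_\infty$.

\subsection*{The sets}
Let $\mathbf e$ be the first coordinate vector, $(\zeta_1,\zeta_2,\zeta_3)=(-1,1,0)$, and
$$z_{j,k}=10(\zeta_j-\zeta_i)r_k\mathbf e,\qquad V_{j,k}=2^k/t_{j,k}.$$
Thus $z_{1,k}+z_{2,k}=2z_{3,k}$, $z_{i,k}=0$ and $V_{i,k}=1$. For $k\in I$ we choose sets $E_{j,k}$ of measure $V_{j,k}$ inside the cube with center $z_{j,k}$ and side $r_k$. The set $E_{i,k}=E_i$ will be the unit cube centered at $0$, and $E_{3,k}$ will be a cube centered at $z_{3,k}$. If $G_k$ is the cube concentric with $E_{3,k}$ with half its side, we require
\begin{equation}\label{conv}
|\{y:\ x-y\in E_{1,k},\ x+y\in E_{2,k}\}|\gtrsim\frac{V_{1,k}V_{2,k}}{\max_jV_{j,k}},\qquad x\in G_k.
\end{equation}
The left side equals $(\chi_{E_{1,k}-z_{1,k}}*\chi_{E_{2,k}-z_{2,k}})(2x-2z_{3,k})$.

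If $V_{3,k}\le\max(V_{1,k},V_{2,k})$, take each $E_{j,k}$ to be a cube centered at $z_{j,k}$. The left side of \eqref{conv} is then at least $2^{-n}\min(V_{1,k},V_{2,k})$, as required.

Otherwise pick $j\in\{1,2\}\setminus\{i\}$, and take the other two sets to be cubes as before. Divide the cube with center $z_{j,k}$ and volume $V_{3,k}$ into small congruent cubes, and let $E_{j,k}$ occupy the proportion $V_{j,k}/V_{3,k}$ of each. As the mesh tends to zero, the convolution tends uniformly to $V_{j,k}/V_{3,k}$ times the convolution formed with the full cube. This limit is at least $2^{-n}V_{1,k}V_{2,k}/V_{3,k}$ for $x\in G_k$. So \eqref{conv} holds for a fine enough mesh.

For $j\ne i$, the set $E_{j,k}$ lies in $\{9.5r_k\le|x|_\infty\le20.5r_k\}$, and its distance from each of the other sets is at least $6r_k$.

\subsection*{The weights}
Let $d=d_1+d_2+d_3$. For all $k\ge0$ define
$$H_k=\bigl(2^{k(d-d_i-\tau)}\Phi_i^{-1}(2^k)\bigr)^{1/2},\quad A_{i,k}=\frac1{\Phi_i^{-1}(2^k)},\quad A_{j,k}=2^{-kd_j}H_k\ \ (j\ne i).$$
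Then $A_{1,k}A_{2,k}A_{3,k}=2^{-k\tau}$. By \eqref{nondeg},
\begin{equation}\label{H}
H_k\lesssim2^{-(l-k)(d-\tau)/2}H_l\qquad(k\le l).
\end{equation}
Let $U_j=A_{j,k}\Phi_j^{-1}(t_{j,k})$ on $E_{j,k}$ for $k\in I$, and $U_j=0$ elsewhere. In particular $U_i=\chi_{E_i}$. Put
$$h(x)=e^{-|x|_\infty}\Bigl(1+\max_j\sup_{|z|_\infty\le2|x|_\infty}U_j(z)\Bigr)^{-1},\qquad W_j=U_j+h.$$
This defines weights $v_1,v_2,u$ that are locally bounded above and below. We check \eqref{bump}. Let $R$ be the distance from $Q$ to the origin.

Suppose $R\ge8\ell(Q)$. If $Q$ meets some $E_{j,k}$ with $j\neq i$, then $\ell(Q)<3r_k$. Hence at most one $U_j$ is nonzero on $Q$, and $c_Q\lesssim|Q|^\tau\prod_j\sup_QW_j\le R^{n\tau}e^{-R}\lesssim1$.

Suppose $R<8\ell(Q)$. Then $Q$ meets $E_{j,k}$, $j\ne i$, only if $2^k\le|Q|$. If $|Q|<1$, then $W_j\le2$ on $Q$ and $c_Q\lesssim1$. Otherwise let $2^l\le|Q|<2^{l+1}$. By \eqref{char} we have $\|U_i\|_{\Phi_i,Q}\le A_{i,l}$. For $j\ne i$, by \eqref{char}, \eqref{nondeg} and \eqref{H},
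$$\|U_j\|_{\Phi_j,Q}\le\sum_{k\le l}A_{j,k}\frac{\Phi_j^{-1}(t_{j,k})}{\Phi_j^{-1}(2^{l-k}t_{j,k})}\lesssim2^{-ld_j}\sum_{k\le l}H_k\lesssim A_{j,l}.$$
Splitting $h$ over unit cubes gives $\|h\|_{\Phi_j,Q}\lesssim1/\Phi_j^{-1}(2^l)\lesssim A_{j,l}$ for every $j$. So $c_Q\lesssim|Q|^\tau\prod_jA_{j,l}\approx1$, and \eqref{bump} holds.

\subsection*{The symbols}
Let $\beta_i(x)=-\log\max(1,|x|_\infty)$, which is in $BMO$. For $j\ne i$ let
$$\beta_j=\sum_{k\in I}\beta_{j,k},\qquad\beta_{j,k}=\log^+\bigl(et_{j,k}M\chi_{E_{j,k}}\bigr).$$
We have $\|\beta_{j,k}\|_{BMO}\lesssim1$, and $\beta_{j,k}=\log(et_{j,k})$ a.e.\ on $E_{j,k}$. The weak type $(1,1)$ inequality gives $|\{\beta_{j,k}>\lambda\}|\lesssim2^ke^{-\lambda}$ for $\lambda>0$, so $\int\beta_{j,k}\lesssim2^k$. Also $\beta_{j,k}$ vanishes at distance $3r_k$ or more from $E_{j,k}$. It is therefore supported in the annulus $6r_k\le|x|_\infty\le24r_k$, and it vanishes on all the other sets.

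On a cube that meets at most one of these annuli, $\beta_j$ has bounded mean oscillation. If $Q$ meets two or more, and the largest has index $k$, then $\ell(Q)\ge3r_k$ and $\int_Q\beta_j\lesssim2^k\le|Q|$. Hence $\beta_j\in BMO$.

For any $j\ne l$ and a.e.\ $x_j\in E_{j,k}$, $x_l\in E_{l,k'}$, the difference $\beta_j(x_j)-\beta_j(x_l)$ is nonnegative, and it is $\gtrsim\log(et_{j,k})$ when $k'=k$. Take $b_\nu=\beta_3-\beta_1$ for $\nu\le m$ and $b_\nu=\beta_3-\beta_2$ for $\nu>m$. The product of differences in the definition of $\BI_\al^{\vec b}$ is then nonnegative a.e.\ where $\prod_jU_j(x_j)>0$. Where $x_j\in E_{j,k}$ for $j=1,2,3$, it is
$$\gtrsim\log(et_{1,k}t_{3,k})^m\log(et_{2,k}t_{3,k})^{N-m}.$$

\subsection*{The test functions}
For $j\in\{1,2\}\setminus\{i\}$ let $(c_{j,k})_{k\in I}$ be a finitely supported nonnegative sequence with $\sum_kc_{j,k}^{p_j}\le1$, and put
$$g_j=\sum_{k\in I}c_{j,k}V_{j,k}^{-1/p_j}U_j\chi_{E_{j,k}}.$$
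If $i\in\{1,2\}$, put $g_i=U_i$ and $c_{i,k}=1$. Then $\|g_j\|_{L^{p_j}(v_j)}=\|g_j/W_j\|_{p_j}\le1$.

In \eqref{conv} we have $|y|\approx r_k$. So for a.e.\ $x\in G_k$, those $y$ contribute to $W_3(x)\BI_\al^{\vec b}(g_1,g_2)(x)$ at least a constant times
\begin{multline*}
c_{1,k}c_{2,k}\,2^{k(\frac\al n-1-\tau)}\,\frac{V_{1,k}^{1/p_1'}V_{2,k}^{1/p_2'}}{\max_jV_{j,k}}\prod_{j=1}^3\Phi_j^{-1}(t_{j,k})\\
\times\log(et_{1,k}t_{3,k})^m\log(et_{2,k}t_{3,k})^{N-m}=c_{1,k}c_{2,k}\,\kappa_kV_{3,k}^{-1/q}.
\end{multline*}
If \eqref{map} held, we would therefore have
$$\Bigl\|\sum_{k\in I}c_{1,k}c_{2,k}\kappa_k|G_k|^{-1/q}\chi_{G_k}\Bigr\|_q\lesssim1.$$
If $i=1$, the $G_k$ are disjoint and this says $\sum_k(c_{2,k}\kappa_k)^q\lesssim1$. The case $i=2$ is symmetric. If $i=3$, the $G_k$ coincide and it says $\sum_kc_{1,k}c_{2,k}\kappa_k\lesssim1$. In each case the converse of H\"older's inequality gives $(\kappa_k)\in\ell^{\rho_i}(I)$, a contradiction. \qed

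\section{Proof of Corollary \ref{logcor}}

The triple \eqref{logb} is nondegenerate, so we must show that \eqref{cond} is equivalent to (i)--(iii). Note that $\log(et)^{-\lambda}\in\ell^\rho$ if and only if $\lambda\succ1/\rho$. With $L_j=\log(et_j)$ we have
$$\kappa(\vec t\,)\approx t_*(L_1+L_3)^m(L_2+L_3)^{N-m}\prod_jt_j^{-\delta_j}L_j^{-\gamma_j}.$$
Taking the other two variables equal to $1$, and then equal to $t$, gives
$$\omega_j(t)\gtrsim t^{-\delta_j}\log(et)^{N_j-\gamma_j}+t^{1-\delta}\log(et)^{N-\gamma}.$$
So \eqref{cond} implies (i)--(iii). This holds for $p=q$ as well.

Conversely, assume (i) and let $L=\log(et_*)$. Since $L_j+L_3\le2L_jL_3/L$,
$$\kappa(\vec t\,)\lesssim t_*^{1-\delta}L^{N-\gamma}\prod_j(t_j/t_*)^{-\delta_j}(L_j/L)^{N_j-\gamma_j}.$$
Let $\lambda_1,\lambda_2,\lambda_3$ satisfy $\lambda_j\le\gamma_j-N_j$ when $\delta_j=0$, and $\sum\lambda_j\le\gamma-N$ when $\delta=1$. Since $1\le L_j/L\le1+\log(t_j/t_*)$, the $j$th factor of the product is $\lesssim(L_j/L)^{-\lambda_j}$. The factor in front is $\lesssim L^{-\sum\lambda_j}$. Thus
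\begin{equation}\label{prod}
\kappa(\vec t\,)\lesssim L_1^{-\lambda_1}L_2^{-\lambda_2}L_3^{-\lambda_3}.
\end{equation}
Given $i$, conditions (ii) and (iii) let us take $\lambda_i\succ1/\rho_i$ and $\lambda_j=0$ for $j\ne i$. Hence $\omega_i\in\ell^{\rho_i}$. \qed

\section{Proof of Theorem \ref{diag}}

Now $\tau=\al/n$. We may assume that $[\vec W]_{\vec\Phi}=1$ and that $w_j$ is $p_j$-regular. We first show that
\begin{equation}\label{carl}
\sum_{Q\in\mathscr D,\,Q\subset R}c_Q^{q_0}|Q|\lesssim|R|,\qquad R\in\mathscr D.
\end{equation}
For $l\ge0$ let $\mathcal S_l$ consist of the dyadic $Q\subset R$ with $2^{-l-1}<c_Q\le2^{-l}$, and let $P$ be a maximal cube of $\mathcal S_l$. Fix $k\ge0$ and put $\lambda=2^{(k\al-1)/3}$. If $Q\in\mathcal S_l$, $Q\subset P$ and $\ell(Q)=2^{-k}\ell(P)$, then $c_Q>c_P/2$. So $\|W_j\|_{\Phi_j,Q}>\lambda\|W_j\|_{\Phi_j,P}$ for some $j$. When $\lambda\ge1$ this is impossible for an $L^\infty$ norm, and for a Young function convexity gives
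$$|Q|\le\lambda^{-1}\int_Q\Phi_j\bigl(W_j/\|W_j\|_{\Phi_j,P}\bigr).$$
So these cubes have total measure at most $3|P|/\lambda$, a bound that is trivial when $\lambda<1$. Summing over $k$ and $P$ gives $\sum_{Q\in\mathcal S_l}|Q|\lesssim|R|$. Multiplying by $2^{-lq_0}$ and summing over $l$ gives \eqref{carl}.

We have $\sum_{j\in J}q_0/p_j=1$. By Lemmas \ref{bumpcontrol} and \ref{cube} and H\"older's inequality,
$$\sum_{Q\in\mathscr D}\Lambda_Q(\vec f\,)^{q_0}\lesssim\prod_{j\in J}\Bigl(\sum_{Q\in\mathscr D}c_Q^{q_0}|Q|\,\langle f_j\rangle_{p_j,w_j,Q}^{p_j}\Bigr)^{q_0/p_j}.$$
By \eqref{carl} and Lemma \ref{gauge}(d), this bounds \eqref{goal}.

For logarithmic bumps, note that $\rho_j=p_j$ for $j\in J$, that $\rho_3=\infty$ if $q\le1$, and that $\sum_{j\in J}1/p_j=\max(1,1/q)$. So we may use \eqref{prod} with $\lambda_j$ slightly larger than $1/p_j$ for $j\in J$, and with $\lambda_3=0$ if $q\le1$. \qed

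\section{Proof of Theorem \ref{single}}

Here $N=0$. Condition \eqref{range} says exactly that $\rho_1=\rho_2=\rho_3=\infty$, and it implies $p\le1<q$. Since $\mathsf A_r\le\BI_\al$ on nonnegative functions, one inequality is clear. On $\Delta_Q$ we have $\ell(Q)/18\le|y|\le\sqrt n\,\ell(Q)$, so
$$\Lambda_Q(\vec f\,)\lesssim\|\mathsf A_{\sqrt n\,\ell(Q)}\|\prod_{j=1}^3\|f_j\chi_Q\|_{p_j}.$$
By Lemma \ref{gauge}(b) this gives \eqref{local} with $w_i=1$, and Proposition \ref{sum} gives the other inequality.

Now suppose that $\tau\ge0$ and some $\rho_i$ is finite. Then $1\le\Theta<2$. Take $\Phi_j(t)=t^{s_j}$ with $1/s_j=(1-\theta_j)(2-\Theta)/(3-\Theta)$. We have $\sum1/s_j=2-\Theta\in(\tau,1]$, $\delta_j>0$ and $\delta=1$. So $\vec\Phi$ is nondegenerate and $\omega_j\equiv1$. Theorem \ref{main}(b) gives weights that satisfy \eqref{bump} with $\|\BI_\al\|=\infty$.

For these weights Lemmas \ref{bumpcontrol} and \ref{cube} give $\Lambda_Q(\vec f\,)^{q_0}\lesssim\mu(Q)^\vartheta$, with $\mu$ and $\vartheta\ge1$ defined as in Proposition \ref{sum}. Let $\mathsf B_r$ be the part of $\BI_\al$ where $r/2<|y|\le r$. It involves only boundedly many generations of cubes in \eqref{goal}, so $\sup_r\|\mathsf B_r\|<\infty$. Since $\mathsf A_r\le\sum_{k\ge0}2^{-k(n-\al)}\mathsf B_{2^{-k}r}$, we get $\sup_r\|\mathsf A_r\|<\infty$. \qed

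\section{Proof of Theorem \ref{sets}}

Fix $Q$ and let $\Sigma_j(\lambda)=\sup\{\sigma_j(E)^{1-\theta_j}:E\subset Q,\ |E|\le\lambda\}$. Applying \eqref{set} to a union of three sets gives
\begin{equation}\label{Sigma}
\Sigma_1(\lambda)\Sigma_2(\lambda)\Sigma_3(\lambda)\lesssim|Q|^{1-\frac\al n}\lambda\,(\lambda/|Q|)^\varepsilon,\qquad0<\lambda\le|Q|.
\end{equation}

\emph{Part} (a). Let $R_j(x)=|\{z\in Q:W_j(z)\ge W_j(x)\}|$, so that $|\{x\in Q:R_j(x)\le\lambda\}|\le\lambda$. Fix $\eta>0$. Define $a_j$ as in Lemma \ref{bumpcontrol}, with the first term replaced by $(|Q|/R_j(x))^{1/(1+\eta)}$. Then $\int_Qa_j\lesssim_\eta|Q|$. If $t_j\ge a_j(x_j)$ for all $j$, then \eqref{bmo} holds. Moreover $W_j\ge W_j(x_j)$ on a subset of $Q$ of measure $|Q|t_j^{-1-\eta}$, so
$$W_j(x_j)\le\bigl(t_j^{1+\eta}/|Q|\bigr)^{1-\theta_j}\Sigma_j(|Q|/t_j).$$
Let $t^*=\max_jt_j$. Since $\sum(1-\theta_j)\le2$, the kernel $K$ is controlled on $Q$ by
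$$(t^*)^{2\eta}\log(et^*)^NP(\vec t\,),\qquad P(\vec t\,)=|Q|^{\frac\al n-2}\,t_*\prod_j\Sigma_j(|Q|/t_j).$$
By \eqref{Sigma} with $\lambda=|Q|/t_*$ we have $P\lesssim t_*^{-\varepsilon}$. The $A_\infty$ condition gives $\Sigma_j(|Q|/t)\lesssim t^{-c}\Sigma_j(|Q|)$ for some $c>0$, so \eqref{Sigma} with $\lambda=|Q|$ gives $P\lesssim t_*(t^*)^{-c}$. Together these yield $P^{1+\varepsilon}\lesssim(t^*)^{-c\varepsilon}$. For small $\eta$, then, $K$ is controlled on every cube by $(t^*)^{-c'}$ with $c'>0$. Lemma \ref{cube} and Proposition \ref{sum}, with $w_i(t)=t^{-c'}$, give \eqref{map}.

In the one vector weight case $W_1W_2W_3=1$. Suppose that $\prod_j\|W_j\|_{L^{s_j},Q}\lesssim1$ for all $Q$, with some $s_j\in(0,\infty]$. Jensen's inequality, applied to two of the factors, gives
\begin{equation}\label{jensen}
\|W_j\|_{L^{s_j},Q}\lesssim\exp\Bigl(\avg\log W_j\Bigr),\qquad\text{so }W_j^{s_j}\in A_\infty\text{ if }s_j<\infty.
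\end{equation}
Condition \eqref{set} with $E=Q$ is this hypothesis with $1/s_j=1-\theta_j$. Hence $\sigma_j\in A_\infty$, as is also known from \cite{M0}.

\emph{Part} (b). We use a form of O'Neil's rearrangement inequality \cite{O1}: for $F_j\ge0$,
$$\iint F_1(x_1)F_2(x_2)F_3(x_3)\,dx\,dy\le2\sum_{i=1}^3\int_0^\infty\Bigl(\int_0^\lambda F_i^*\Bigr)F_j^*(\lambda)F_l^*(\lambda)\,d\lambda,$$
where $\{i,j,l\}=\{1,2,3\}$. Indeed, for characteristic functions of sets with measures $V_i\le V_j\le V_l$, the left side is at most $V_iV_j\le2\int_0^{V_j}\min(\lambda,V_i)\,d\lambda$. The general case follows from the layer cake formula.

Let the $f_j$ be supported in $Q$, and take $F_j=f_jW_j$. For $\lambda\le|Q|$,
$$\int_0^\lambda F_i^*\le\|f_i\|_{p_i}\Sigma_i(\lambda),\qquad F_j^*(\lambda)\le f_j^*(\tfrac\lambda2)(W_j\chi_Q)^*(\tfrac\lambda2)\lesssim f_j^*(\tfrac\lambda2)\lambda^{\theta_j-1}\Sigma_j(\lambda).$$
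With $\varphi_j(\lambda)=\lambda^{\theta_j}f_j^*(\lambda/2)$, estimate \eqref{Sigma} gives
$$\Lambda_Q(\vec f\,)\lesssim\sum_{i=1}^3\|f_i\|_{p_i}\int_0^\infty\varphi_j\varphi_l\,\frac{d\lambda}\lambda.$$
The norm of $\varphi_j$ in $L^r(d\lambda/\lambda)$ is $\lesssim\|f_j\|_{p_j}$ for $p_j\le r\le\infty$, and \eqref{range} gives $p_l'\ge p_j$. So $\Lambda_Q(\vec f\,)\lesssim\prod_j\|f_j\|_{p_j}$, and Proposition \ref{sum} applies with $w_i=1$. \qed

\section{Applications and examples}\label{ex}

\subsection*{The conditions of Hoang and Moen}
Let $1<p<q$. Theorems 2.2 and 2.4 of \cite{HM} use powers with $\delta_1,\delta_2>0$, $\delta_3=0$ and $\delta=1$. For logarithmic bumps they require
$$\gamma_1>m+\frac1{p_1},\qquad\gamma_2>N-m+\frac1{p_2},\qquad\gamma_3>N+\frac1{q'}.$$
By Corollary \ref{logcor}, the exact condition for these powers, when $\tau\ge0$, is
$$\gamma_3>N+\frac1{p'},\qquad\gamma_1+\gamma_2+\gamma_3>N+\max\Bigl(\frac1{p'},\ \frac1q-\frac1{p_1},\ \frac1q-\frac1{p_2}\Bigr).$$
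If $p\ge2$ or $q\ge\max(p_1,p_2)$, the maximum is $1/p'$. One may then remove the logarithms on $v_1$ and $v_2$ and at the same time lower the one on $u$.

\subsection*{The diagonal threshold}
Let $p=q$, $\delta=1$ and $\al\in\{1,\dots,n-1\}$. We show that \eqref{est} forces $\gamma\ge N+1$. Note that $\sum1/s_j=1$. Write $x=(x',x'')\in\R^\al\times\R^{n-\al}$. For large $R$, with $\zeta_j$ and $\mathbf e$ as in Section \ref{nec}, let
$$E_j=\{x:\ |x'-\zeta_jR\mathbf e|_\infty\le1,\ |x''|_\infty\le R^2\}.$$
A cube that meets all three sets has side $r\ge R$, and then $|E_j\cap Q|/|Q|\lesssim r^{-\al}\min(1,R^2/r)^{n-\al}$. By \eqref{char},
$$|Q|^{\frac\al n}\prod_j\|\chi_{E_j}\|_{\Phi_j,Q}\lesssim\min(1,R^2/r)^{n-\al}(\log r)^\gamma\lesssim(\log R)^\gamma.$$
The bump condition holds when all three $W_j$ equal $e^{-|x|}$, and $\chi_{E_j}\le C_Re^{-|x|}$. So $W_j=\chi_{E_j}+\eta e^{-|x|}$ satisfies $[\vec W]_{\vec\Phi}\lesssim(\log R)^\gamma$ if $\eta=\eta(R)>0$ is small.

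Let every $b_\nu$ equal $-\log\max(1,|x'|_\infty)$. For $x\in\frac12E_3$,
$$\BI_\al^{\vec b}(\chi_{E_1},\chi_{E_2})(x)\gtrsim(\log R)^N\int_{|y''|_\infty\le R^2/2}\frac{dy''}{(R+|y''|)^{n-\al}}\approx(\log R)^{N+1}.$$
Since the $E_j$ have equal measure, \eqref{est} gives $(\log R)^{N+1}\lesssim(\log R)^\gamma$.

\subsection*{The union condition}
Consider the one vector weight case. The union condition of \cite{H} states that $\sup_Q\prod_j\|W_j\|_{L^{s_j},Q}<\infty$ for some exponents $s_j\le\infty$ with $\delta_j\ge0$ and $\delta=1$. Here $\sum1/s_j=1-\al/n$, so some $s_j$ is finite. By \eqref{jensen} and the reverse H\"older inequality, we may increase that exponent slightly, so that $\delta=1+\varepsilon$ with $\varepsilon>0$. H\"older's inequality gives
$$\sigma_j(E)^{1-\theta_j}\le\|W_j\|_{L^{s_j},Q}|Q|^{1/s_j}|E|^{\delta_j},$$
and \eqref{set} follows.

The converse is false for every choice of $p_1,p_2,q$ with $\tau=0$. Since $\frac n{p_1'}+\frac nq>n-\al$, we can choose
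$$0<A<\min\Bigl(\frac n{p_1'},n-\al\Bigr),\qquad0<B<\min\Bigl(\frac nq,n-\al\Bigr),\qquad A+B>n-\al.$$
Let $W_1=\max(|x|^{-A},|x|^B)$, $W_2=1$ and $W_3=1/W_1$. The union condition would force $A\le n/s_1$, by local integrability, and $B\le n/s_3$, by taking large cubes centered at the origin. This contradicts $A+B>n-\al$.

On the other hand, let $E\subset Q$, $|E|=r^n$ and $\ell(Q)=R$. If $Q$ is within distance $R$ of the origin, then
$$\sigma_1(E)^{1/p_1'}\lesssim|E|^{1/p_1'}\max(r^{-A},R^B),\qquad u(E)^{1/q}\lesssim|E|^{1/q}\min(R^A,r^{-B}).$$
So the left side of \eqref{set} is $\lesssim|E|^{2-\al/n}(R/r)^{\max(A,B)}$. The same bound holds for the remaining cubes, on which $W_1$ is comparable to a constant. Thus \eqref{set} holds with $n\varepsilon=n-\al-\max(A,B)>0$.

\end{document}
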